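# The Göttsche formula and the vanishing of nodal curve counts on symplectic four-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Göttsche's formula for nodal pseudoholomorphic curves on any closed symplectic four-manifold, provided no non-reduced curve meets the point constraints. In this range the nodal counts vanish when $b^+>1$. We also compute Usher's family Donaldson–Smith invariants, with no hypothesis on multiple covers. This removes the second alternative from his vanishing theorem and weakens its hypothesis $b^+>b_1+4n+1$ to $b^+>b_1+1$. It also shows that his conjecture on independence of the Lefschetz pencil is false as stated, and identifies the missing universal factor.

## 1. Introduction

Let $(X,\omega)$ be a closed connected symplectic four-manifold with canonical class $K$ and second Chern class $c_2$. For $A\in H^2(X;\mathbb Z)=H_2(X;\mathbb Z)$ put $d(A)=\frac12(A^2-K\cdot A)$. Fix $0\le n\le d(A)$ and a set $\Omega$ of $k=d(A)-n$ points. One expects finitely many curves in class $A$ through $\Omega$ that are *$n$-nodal*, meaning reduced with $n$ transverse double points and no other singularity. Curves may be reducible or disconnected.

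When $f:X\to S^2$ is a symplectic Lefschetz fibration, we assume as in [U2] that its fibres are irreducible with at most one node. We write $\Phi$ for the fibre class, $g$ for the fibre genus, and $r=A\cdot\Phi$.

### Previous results

**Embedded curves.** Taubes's invariant $Gr$ counts embedded curves, and it vanishes when $b^+>1$ and $d(A)>0$ [T]. Donaldson and Smith defined an invariant $DS_f$ by counting sections of a relative Hilbert scheme [DS, S]. Usher identified it with $Gr$ when $\omega\cdot A<\omega\cdot\Phi$ [U1, Theorem 1.1].

**Nodal curves on symplectic manifolds.** Usher [U2] defined a family invariant $\mathcal{FDS}^n_f(A-2\sum e_i)$, which we abbreviate to $FDS^n_f(A)$. His Theorem 1.5 assumes
$$b^+>b_1+4n+1,\qquad r>\max\{g+3n+d(A),\,(4g-11)/3\}.$$
It concludes that either $FDS^n_f(A)=0$, or some possibly non-generic almost complex structure has curves in both $A$ and $K-A$. His Conjecture 1.3 predicts that the invariants obtained from high-degree pencils are independent of the pencil and are expressed by Ruan–Tian invariants. I know of no later progress on either statement.

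**Nodal curves on complex surfaces.** On a projective surface, the $n$-nodal curves in a sufficiently ample linear system are counted by Göttsche's universal polynomial $T_n(A^2,A\cdot K,K^2,c_2)$ [G, L1, Tz, KST]. See also [Ka], and [KP, La] for algebraic families. On Kähler surfaces with $p_g>0$, Gromov–Witten invariants with a point insertion vanish in nonzero classes [LP]. Liu [L2] asked for an extension of the universality theorem to symplectic four-manifolds, with or without the condition $b^+=1$.

### New results

Let $\mathbb A=\mathbb Q[H]\otimes\Lambda^*H_1(X;\mathbb Q)$, with $\deg H=2$. The full Gromov–Taubes invariant is a linear map $Gr_A:\mathbb A_{2d(A)}\to\mathbb Q$. Here $H$ imposes a point condition and $\gamma\in H_1$ imposes a loop condition. We coorient these conditions as slant products of the class of the universal curve. Thus $Gr(A)=Gr_A(H^{d(A)})$.

Choose dual bases $\gamma_a$ of $H_1$ and $\xi_a$ of $H^1$, and set
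$$u_A=A+\sum_a\gamma_a\otimes\xi_a+H\in\mathbb A\otimes H^*(X).$$
In Section 2 we construct universal polynomials $R_m(u,K,c_2)$ of cohomological degree $2m+4$, beginning with $R_1=u^3+u^2K+uc_2$. Define $P_n(A)\in\mathbb A_{2n}$ by
$$\sum_{n\ge0}P_n(A)x^n=\exp\Big(\sum_{m\ge1}\frac{x^m}{m!}\int_XR_m(u_A,K,c_2)\Big).\tag{1}$$
If the cup product on $H^1(X;\mathbb Q)$ vanishes, we shall see that
$$P_n(A)=T_n(A^2,A\cdot K,K^2,c_2)\,H^n.\tag{2}$$

A *$J$-cycle* is a sum of distinct irreducible $J$-holomorphic curves with positive integer multiplicities. Consider the following condition on a tame almost complex structure $J$.

> **(R)** Every $J$-cycle in class $A$ passing through $\Omega$ is reduced.

**Theorem A.** *Condition (R) is $C^0$-open. For generic $J$ satisfying (R), there are finitely many $n$-nodal $J$-curves in class $A$ through $\Omega$, and their signed count is*
$$N_n(A)=Gr_A\big(H^kP_n(A)\big).$$
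*For generic $J$, (R) holds if $A\cdot C>2n$ for every $J$-curve $C$. In particular it holds if $[\omega]$ is integral and $A=m[\omega]$ with $m>2n$.*

**Theorem B.** *For every class $A$ with $r>g+3n$,*
$$FDS_f^n(A)=n!\,DS_{f,A}\big(H^kP_n(A)\big),$$
*where $DS_{f,A}$ is the Donaldson–Smith invariant with insertions (§4.1).*

**Theorem C.** *Let $n\ge1$.*

1. *If $b^+>b_1+1$ and $r>\max\{g+3n,\ g+d(A),\ (4g-11)/3\}$, then $FDS^n_f(A)=0$.*
2. *If $b^+>1$ and (R) holds, then $N_n(A)=0$. If also $k\ge1$, the connected Gromov–Witten invariant of class $A$ and genus $1+\frac12(A^2+K\cdot A)-n$ with $k$ point insertions is zero.*

Part 1 has weaker hypotheses than Usher's theorem, and it has no second alternative. The projective plane shows that $b^+>1$ is necessary.

For the last theorem, let $X$ be the blow-up of $X_0$ at the $N$ base points of a Lefschetz pencil, with exceptional classes $\epsilon_i$. Put $A=\alpha+\sum\epsilon_i$, where $\alpha\in H^2(X_0;\mathbb Z)$. Usher's conjecture concerns $FDS^n_f(A)$ for these classes.

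**Theorem D.**

1. *For $X_0=\mathbb{CP}^2$, $\alpha$ the class of a line, and a generic pencil of degree $\ell\ge4$, we have $FDS_f^1(A)=-4\ell^2$. So [U2, Conjecture 1.3] is false as stated.*
2. *Suppose that the cup product on $H^1(X_0;\mathbb Q)$ vanishes, $r>g+3d(\alpha)$, $\omega\cdot A<\omega\cdot\Phi$, and $A\cdot E\ge-1$ for every symplectic $(-1)$-sphere $E\subset X$. Put $\Lambda(x)=\sum_n T_n(-1,-1,-1,1)x^n=1-4x+\cdots$. Then, modulo $x^{d(\alpha)+1}$,*
$$\Lambda(x)^{-N}\sum_n FDS^n_f(A)\frac{x^n}{n!}\equiv Gr(\alpha)\sum_nT_n\big(\alpha^2,\alpha\cdot K_{X_0},K_{X_0}^2,c_2(X_0)\big)x^n.$$

The right side is independent of the pencil, and $Gr(\alpha)$ is expressed in Ruan–Tian invariants by [IP]. So part 2 is a corrected form of the conjecture. Part 1 also contradicts [U2, Theorem 1.4]; Section 6 explains why. We do not use that theorem.

**Scope.** We do not compute the contribution of non-reduced cycles to $N_n$, and (R) cannot simply be dropped. For example, there are no 3-nodal plane conics, although $T_3(4,-6,9,3)=-32$. Here the double line through the two given points violates (R).

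**Method.** We let the almost complex structure depend on the positions of the nodes, so that it is integrable near them. This is in the spirit of Voisin's almost complex Hilbert schemes [V]. Both counts then become Euler numbers over a version of Göttsche's compactified configuration space [G, §5]. We evaluate these by the inclusion–exclusion method of J. Li [Li] and Rennemo [R]. The formulas are trivial for $n=0$, so we assume $n\ge1$ in Sections 2–4.

## 2. A universal Euler number

### 2.1 Conventions

We use Alexander–Spanier cohomology, rational unless stated otherwise, and covering dimension.

An *$m$-pseudomanifold* is a locally compact separable metric space $Y$ containing an open oriented $m$-manifold $Y^\circ$ whose complement has dimension at most $m-2$. Then $H^m_c(Y)=H_c^m(Y^\circ)$, so $\int_Y$ is defined.

For a *cobordism*, $Y^\circ$ is an $(m+1)$-manifold with boundary and its complement has dimension at most $m-1$. A degree $m$ class on a compact cobordism lifts to $H_c^m(Y^\circ)$, so it has the same integral over both ends.

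Our singular sets will be countable unions of compact pieces. Their dimensions can therefore be estimated piece by piece.

### 2.2 Relative complex structures

Embed $X$ in $\mathbb R^M$. Let $I=\{1,\dots,n\}$. For $b=(p_1,\dots,p_n)\in X^n$, let $U_b(\varepsilon)\subset X$ be the union of the open $\varepsilon$-balls about the $p_i$.

**Lemma 2.1.** *For small $\varepsilon$ there are smooth maps $q_b:X\to X$, depending smoothly on $b$, which move points by $O(\varepsilon)$, fix $p_1$, and are locally constant on $U_b(\varepsilon)$. The same holds for any closed manifold.*

*Proof.* Let $\chi:\mathbb R\to[0,1]$ be smooth, zero on $[-\varepsilon,\varepsilon]$, and one outside $[-2\varepsilon,2\varepsilon]$. Send $x$ to the point with coordinates
$$p_1^\nu+\int_{p_1^\nu}^{x^\nu}\prod_i\chi(s-p_i^\nu)\,ds,$$
and then apply a tubular retraction onto $X$. ∎

A *relative structure* for $S\subset I$ is a smooth family $(j_b)_{b\in X^n}$ of tame integrable complex structures on a uniform neighbourhood of $\{p_i:i\in S\}$.

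Fix a tame $J$. The *standard* relative structure for $I$ is defined on each component of $U_b(\varepsilon)$ as $(\exp_c)_*J_c$, where $c$ is the value of $q_b$ on that component. It is $O(\varepsilon)$-close to $J$ in $C^0$. The standard structure for $S$ is defined in the same way, using only $(p_i)_{i\in S}$.

**Lemma 2.2.** *After shrinking neighbourhoods, every relative structure is homotopic, through families of integrable structures, to a standard one.*

*Proof.* Take $\varepsilon$ much smaller than the given neighbourhood. On a component with centre $c$, pull $j_b$ back by the dilation $\exp_c v\mapsto\exp_c sv$. This family extends smoothly to $s=0$, where it equals $(\exp_c)_*j_b(c)$. Now join $j_b(c)$ to $J_c$ by the canonical contraction of the space of tame linear complex structures. ∎

### 2.3 The compactified configuration space

Let $U$ be a complex surface. To distinct points $x_1,\dots,x_n\in U$ associate the ideals
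$$\mathfrak a_a=\prod_i\mathfrak m_{x_i}^{a_i},\qquad a\in\{0,1,2\}^I.$$
Let $W_I(U)$ be the closure of the resulting subset of $U^n\times\prod_a\operatorname{Hilb}(U)$. It is proper over $U^n$ and natural under biholomorphisms. Near a configuration that splits into disjoint clusters, it is the product of the corresponding spaces for the clusters.

Let $F_m$ be the fibre of $W_{\{1,\dots,m\}}(\mathbb C^2)$ over $(0,\dots,0)$. Then $F_1$ is a point. For $m\ge2$, the space $\mathbb C^2\times F_m$ is a proper subvariety of an irreducible variety of dimension $2m$. Hence
$$\dim_{\mathbb R}F_m\le4m-6\qquad(m\ge2).\tag{3}$$

Given a relative structure for $I$, put
$$W=\{(b,w): b\in X^n,\ w\in W_I(U_b,j_b)\text{ lies over }b\}.$$
Local holomorphic coordinates can be chosen smoothly in $b$. So $W$ is locally a pull-back of $W_I(\mathbb C^2)$, and it is compact.

For a partition $\sigma$ of $I$, let $X_\sigma\subset X^n$ be the stratum where $p_i=p_j$ exactly when $i$ and $j$ lie in the same block. Over $X_\sigma$, the space $W$ is locally trivial with fibre $\prod_{T\in\sigma}F_{|T|}$. By (3), $W$ is a $4n$-pseudomanifold whose manifold part is the ordered configuration space.

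For $i\in S\subset I$ and $e\in\{0,1,2\}$, let $\mathfrak b_e$ be the ideal $\mathfrak a_a$ whose exponent is $2$ on $\{j\in S:j<i\}$, is $e$ at $i$, and is $0$ elsewhere. The relations $\mathfrak m_{p_i}\mathfrak b_e\subset\mathfrak b_{e+1}\subset\mathfrak b_e$ hold on all of $W$ by continuity. So we have rank three bundles
$$Q_{S,i}=\mathfrak b_0/\mathfrak b_1\oplus\mathfrak b_1/\mathfrak b_2 .$$

Let $P$ be a finite-dimensional compact metric space, and let $\mathcal L$ be a complex line bundle on $P\times X$. On $P\times W$ define
$$V_S=\bigoplus_{i\in S}Q_{S,i}\otimes\mathcal L_{p_i},\qquad V_\pi=\bigoplus_{S\in\pi}V_S\quad(\pi\text{ a partition of }I).$$

Let $O_\sigma$ be the open set where points in different blocks of $\sigma$ are distinct. The ideals near $p_i$ depend only on the cluster containing $p_i$. So there are canonical isomorphisms
$$V_\pi\cong V_{\pi\wedge\sigma}\quad\text{over }O_\sigma,\tag{4}$$
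compatible with further refinement. Here $\wedge$ denotes common refinement.

### 2.4 Universality

**Proposition 2.3.** *The class $\theta_n=\int_We(V_I)\in H^{2n}(P)$ is independent of the relative structure. There are universal polynomials $R_m$ such that*
$$1+\sum_{n\ge1}\theta_n\frac{x^n}{n!}=\exp\Big(\sum_{m\ge1}\frac{x^m}{m!}\int_XR_m(c_1\mathcal L,K,c_2)\Big).$$

*Proof.* **Step 1: products.** Fix a partition $\pi$. Let $W_\pi$ be the fibre product over $X^n$ of the spaces defined like $W$, one for each block $S\in\pi$, using $j_b$ and only the points indexed by $S$. By (3), $W_\pi$ is a pseudomanifold. The bundle $V_\pi$ is pulled back by the forgetful map $W\to W_\pi$, which is the identity on the configuration space.

Apply Lemma 2.2 separately in each factor. This gives a cobordism from $W_\pi$ to the product of the standard spaces for the blocks, and the bundles extend over it. The one-block case proves that $\theta_n$ is independent of the relative structure. In general we obtain
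$$\int_We(V_\pi)=\prod_{S\in\pi}\theta_{|S|}.$$

Let $\mu(\pi)=(-1)^{|\pi|-1}(|\pi|-1)!$. This is the Möbius function of the partition lattice, from $\pi$ to the one-block partition. By the moment–cumulant formula, it remains to show that
$$\int_W\sum_\pi\mu(\pi)e(V_\pi)=\int_XR_n(c_1\mathcal L,K,c_2).\tag{5}$$

**Step 2: localization.** Put $Y=P\times W$, and let $Y_\Delta$ be the locus where all the points coincide. Choose continuous functions $\rho_{ij}:Y\to[0,1]$ that equal $1$ near $\{p_i=p_j\}$ and are supported where $p_i$ and $p_j$ are close. Set
$$w_\sigma=\sum_G\ \prod_{ij\in G}\rho_{ij}\prod_{ij\notin G}(1-\rho_{ij}),$$
where $G$ runs over the graphs on $I$ whose components are the blocks of $\sigma$. Then $\sum w_\sigma=1$ and $\operatorname{supp}w_\sigma\subset O_\sigma$.

Choose fibrewise linear injections $\iota_\pi:V_\pi\to\mathbb C^L$. Using (4), form the injections
$$(w_\sigma\,\iota_{\pi\wedge\sigma})_\sigma:V_\pi\longrightarrow\bigoplus_\sigma\mathbb C^L .$$
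Let $G_\pi$ be the resulting maps to the Grassmannian of $3n$-planes. If $c$ is a cocycle representing the universal Euler class, then $\sum\mu(\pi)G_\pi^*c$ represents the integrand on the left of (5).

Consider a point outside a small neighbourhood of $Y_\Delta$. Near it there is a two-block partition $\tau$ such that $\rho_{ij}=0$ whenever $i$ and $j$ are in different blocks. Every $\sigma$ with $w_\sigma\ne0$ then refines $\tau$. Hence $G_\pi=G_{\pi\wedge\tau}$ near this point. Weisner's identity gives
$$\sum_{\pi:\ \pi\wedge\tau=\nu}\mu(\pi)=0\quad\text{for every }\nu.$$
So our cocycle vanishes there. By shrinking the supports of the $\rho_{ij}$, we can place its support in any given neighbourhood of $Y_\Delta$.

The resulting compactly supported class does not depend on the choices. Injections are homotopic after stabilization. Two choices $\rho,\rho'$ are both linearly homotopic to $\rho\rho'$ without enlarging supports.

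**Step 3: the local model.** Let $E$ be a rank two Hermitian bundle and $\lambda$ a line bundle over a compact base $B$. Form the bundle $Y(E)\to B$ with fibres
$$\{w\in W_I(E_\beta):x_1=0\},$$
and give it the bundles $V_S=\bigoplus_{i\in S} Q_{S,i}\otimes\lambda$. Step 2 applies verbatim. It yields a class in $H_c^{6n}(Y(E))$ that is natural under pull-back in $B$.

The fibres of $Y(E)$ are complex varieties of real dimension $4n-4$. Integration over them gives a natural class in $H^{2n+4}(B)$. This is a characteristic class of $(E,\lambda)$, so it is a polynomial
$$R_n(c_1\lambda,-c_1E,c_2E).$$

Finally, use the standard relative structure on $X$. Near $Y_\Delta$ it is flat with centre $p_1$. The map $\exp_{p_1}$ and radial identifications $\mathcal L_{p_i}\cong\mathcal L_{p_1}$ therefore identify a neighbourhood of $Y_\Delta$ with the corresponding neighbourhood in the model for
$$B=P\times X,\qquad E=TX,\qquad\lambda=\mathcal L.$$
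This identification respects (4). Integrating first over the fibres proves (5). ∎

For $n=1$ we have $W=X$ and $Q_{I,1}=\mathbb C\oplus T^*X$, which gives the stated $R_1$.

We now prove (2). If the cup product on $H^1$ vanishes, then $\gamma=\sum\gamma_a\otimes\xi_a$ has square zero. Terms linear in $\gamma$ have odd degree on $X$, so they integrate to zero. Thus $P_n(A)$ is $H^n$ times a universal polynomial in the four Chern numbers.

To identify this polynomial, take a projective surface with its own complex structure, and take $\mathcal L=\mathcal O(1)\boxtimes L$ on $\mathbb{CP}^n\times X$. The space $W$ maps with degree $n!$ onto Göttsche's subvariety of $X^{[3n]}$, the closure of the locus of $n$ disjoint subschemes $\operatorname{Spec}\mathcal O/\mathfrak m^2$. The bundle $V_I$ is an associated graded of $\mathcal O(1)\boxtimes L^{[3n]}$. So our polynomial is the integral of $c_{2n}(L^{[3n]})$ over that subvariety. For sufficiently ample $L$, this integral counts $n$-nodal curves [G, Proposition 5.2]. That property characterizes $T_n$.

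### 2.5 The form in which we use the proposition

In each application we will have the following data.

- A compact space $\mathcal M\to[0,1]\times X^n$ and a line bundle $\mathcal L$ on $\mathcal M\times X$, such that $Y=\mathcal M\times_{X^n}W$ is a cobordism between $6n$-pseudomanifolds $Y_0$ and $Y_1$.
- An identification $\mathcal M_0=M\times X^n$, with $\mathcal L$ pulled back from $M\times X$.
- For each point of $\mathcal M_1$ over $b$, a $j_b$-holomorphic divisor $C$ near the $p_i$. Its local equations vary continuously, and the line bundles $\mathcal O(C)_{p_i}$ and $\mathcal L_{p_i}$ on $\mathcal M_1$ are isomorphic.

Let $Z$ be the subscheme with ideal $\mathfrak a_{(2,\dots,2)}$. On $Y_1$, the rank $3n$ bundle $V=H^0(\mathcal O(C)|_Z)$ has a canonical section $\psi$. It vanishes exactly when $Z\subset C$.

The ideals defining the $Q_{I,i}$ filter $V$, with associated graded $V_I$. The bundle $V_I$ extends over $Y$. Cobordism invariance and Proposition 2.3 therefore give
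$$\int_{Y_1}e(V)=\int_{M\times W}e(V_I)=n!\int_MP_n(A).\tag{6}$$
On the right, $H$ and $\gamma_a$ denote the Künneth components of $c_1\mathcal L=u_A$.

## 3. Proof of Theorem A

### 3.1 Facts about cycles

For a reduced curve $C$ in class $A$ with normalization $\tilde C$, define $\delta(C)$ by
$$-\chi(\tilde C)=A^2+K\cdot A-2\delta(C).$$
By the adjunction formula, $\delta(C)$ is a sum of positive contributions from the singular points. The map $\tilde C\to X$ has index $2d(A)-2\delta(C)$. We use the following standard facts.

**(a) Compactness.** Over a compact family of tame structures, the cycles in a fixed class form a compact metrizable space in the topology of currents. Their supports vary continuously. Gromov compactness also holds under $C^0$ convergence of the structures [IS]. A limit of non-reduced cycles is non-reduced, so (R) is $C^0$-open.

**(b) Semicontinuity.** Suppose reduced curves $C_\nu$, all with $\delta(C_\nu)=\delta$, converge to a reduced curve $C$. Then $\delta(C)\ge\delta$, and in the case of equality the normalizations converge smoothly.

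Indeed, pass to a stable-map limit. Normalizing a node between nonconstant components raises $\chi$ by $2$. Deleting a maximal connected ghost subcurve of genus $h$ with $e$ attaching nodes raises $\chi$ by $2(h+e-1)>0$.

Also, a limit of singular points of the $C_\nu$ is singular on $C$. Otherwise a small transverse holomorphic disc would meet $C$ once, while nearby discs would meet $C_\nu$ with multiplicity at least two.

**(c) Transversality.** In a generic family of structures, simple maps form manifolds of the expected dimension. Incidence, coincidence, critical-point and tangency conditions at distinct marked points have their expected codimensions. It suffices to perturb in an open set meeting every component of every curve. See [MS, Chapter 3] and [OZ].

In particular, over a parameter manifold $B$, the reduced curves through $\Omega$ with $\delta(C)=\delta$ form a set of dimension at most $\dim B+2(n-\delta)$.

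We can already prove the last assertion of Theorem A. Let $J$ be generic, and let $\sum m_iC_i$ be a cycle in class $A$ through $\Omega$. By (c), $d(C_i)\ge0$ and $\sum d(C_i)\ge k$. Thus $K\cdot C_i\le C_i^2$. Positivity of intersections gives $A\cdot C_i\ge m_iC_i^2$. Hence
$$
\begin{aligned}
2n\ge2d(A)-2\sum d(C_i)&=\sum\big(m_iA\cdot C_i-C_i^2-(m_i-1)K\cdot C_i\big)\\
&\ge\sum m_i(A\cdot C_i-C_i^2)\ \ge\ \sum(m_i-1)\,A\cdot C_i .
\end{aligned}
$$
If every $A\cdot C_i>2n$, then every $m_i=1$.

**Lemma 3.1.** *Let $P$ be a compact family of cycles, and let $\mathcal I\subset P\times X$ be the incidence set. There is a unique class $u\in H^2_{\mathcal I}(P\times X;\mathbb Z)$ whose restriction to each slice is the class with supports dual to the cycle. Uniqueness also holds on open subsets of $P\times X$.*

*Proof.* Let $\iota$ be the inclusion of the complement of $\mathcal I$. Take an open set $O\subset P$ and a ball $B\subset X$. The projection $(O\times B)\setminus\mathcal I\to O$ has nonempty path-connected fibres, and a path in one fibre persists in nearby fibres. Hence $\iota_*\mathbb Z=\mathbb Z$. The local cohomology sheaves therefore vanish in degrees $0$ and $1$. It follows that $H^2_{\mathcal I}$ of an open set is the group of sections of $R^1\iota_*\mathbb Z$ over it.

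Shrink $O$ so that some $x_0\in B$ lies on none of its cycles. Consider paths from $x_0$ in $B\setminus C$, modulo loops having linking number zero with $C$. These form an infinite cyclic cover of $(O\times B)\setminus\mathcal I$, because the linking number with a fixed loop is locally constant in $C$.

Any cover with the same monodromy on the fibres becomes isomorphic to this one after shrinking $O$: trivialize it along $O\times\{x_0\}$ and lift paths. The required local sections of $R^1\iota_*\mathbb Z$ thus exist and are unique, so they glue. ∎

### 3.2 The family

Let $J$ be generic and satisfy (R). Take a standard relative structure $j_b$ that is very close to $J$. Cutting off gives a family $J_{t,b}$, for $(t,b)\in[0,1]\times X^n$, with these properties:

- $J_{0,b}=J$;
- $J_{1,b}=j_b$ on $U_b(\varepsilon/2)$;
- every $J_{t,b}$ satisfies (R).

No closed holomorphic curve lies in $U_b(\varepsilon)$. So we may perturb, keeping these properties, until (c) holds over every stratum $X_\sigma$, both for the homotopy and for its ends.

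Let $\mathcal M$ be the space of triples $(t,b,C)$, where $C$ is a $J_{t,b}$-cycle in class $A$ through $\Omega$. Let $M$ be the space of such cycles for $J$. All these cycles are reduced.

By (a)–(c) and (3), $Y=\mathcal M\times_{X^n}W$ is a compact cobordism of $6n$-pseudomanifolds. Its manifold part consists of embedded curves together with distinct points $p_i$. We give it the usual spectral-flow orientation.

Choose $\mathcal L$ with $c_1\mathcal L=u$, where $u$ is given by Lemma 3.1. When $t=1$, the curves are holomorphic near the $p_i$. Their Weierstrass polynomials give continuously varying local equations. The uniqueness in Lemma 3.1 gives $\mathcal O(C)_{p_i}\cong\mathcal L_{p_i}$. So (6) applies.

The slant product of $u$ with a point or loop is supported on the cycles that meet it. Generic points and loops of total codimension $2n$ cut $M$ transversally in finitely many embedded curves. Their signed count is Taubes's invariant, since (R) excludes multiple covers. Therefore
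$$\int_{Y_1}e(V)=n!\,Gr_A\big(H^kP_n(A)\big).\tag{7}$$

### 3.3 The nodal count

**Lemma 3.2.** *Let $(t,b,C)\in\mathcal M$. If every $p_i$ is a singular point of $C$ and $\delta(C)\ge n$, then $C$ is $n$-nodal and its nodes avoid $\Omega$.*

*Proof.* Say $b\in X_\sigma$. Each of the $|\sigma|$ distinct points of $b$ is the image of two points of $\tilde C$, or of a critical point. These conditions have codimension $4$ and $6$ respectively. So they use up the $4|\sigma|$ parameters of $b$, and such triples form a set of dimension at most $1+2(n-\delta(C))$. This forces $\delta(C)=n$.

A critical point, triple point, tangency, or singular point in $\Omega$ lowers the bound by at least $2$. So none of these occurs. ∎

Let $\mathcal N$ be the space of $(t,b,C,x)$, where $(t,b,C)\in\mathcal M$, the curve $C$ is $n$-nodal, and $x\in X^n$ is an ordering of its nodes. Near the locus $\mathcal N^\Delta=\{x=b\}$, it is an oriented manifold of dimension $4n+1$. By (c), $\mathcal N^\Delta$ is an oriented one-manifold with boundary.

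This one-manifold is compact. By (b), a limit of its points satisfies the hypotheses of Lemma 3.2. The limit is therefore $n$-nodal and the normalizations converge smoothly, so the nodes remain distinct.

In particular $N_n(A)$ is a finite count, and
$$\#\mathcal N_1^\Delta=\#\mathcal N_0^\Delta=n!\,N_n(A).\tag{8}$$

### 3.4 The zeros of $\psi$

**Lemma 3.3.** *The zero set of $\psi$ is $\mathcal N_1^\Delta$, and the local degrees are the signs used in (8).*

*Proof.* Every point of $\mathcal N_1^\Delta$ is a zero. Conversely, suppose $Z\subset C$, and suppose exactly $m\ge1$ of the $p_i$ equal $q$. Near $q$, the scheme $Z$ is a limit of schemes $Z_\nu$ defined by the squares of the ideals of $m$ distinct points.

Let $F$ be a local equation of $C$. Choose polynomials $h_1,\dots,h_{3m}$ forming a basis of $\mathcal O_{Z,q}$. They also form a basis for $Z_\nu$ when $\nu$ is large. So there are constants $c_{\nu,l}\to0$ such that $F-\sum_l c_{\nu,l}h_l$ vanishes on $Z_\nu$. This nearby curve has at least $m$ singular points. Upper semicontinuity of the $\delta$-invariant of reduced plane curves [GLS, §II.2.6] gives $\delta_q(C)\ge m$.

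Lemma 3.2 now shows that $C$ is $n$-nodal. Hence every $m$ equals $1$, and $b$ lists the nodes.

It remains to compute the local degree. Cycles converging to $C$ are smooth away from its nodes, by (b). Near a node their holomorphic equations converge, so they are nodes or annuli there. They therefore converge to $C$ as stable maps of the same arithmetic genus.

The nodal stable map $C\to X$ is regular in our family, with the point constraints, because its normalization is regular and its branches are transverse. We apply the gluing theorem ([RT, §6], [P, Appendix B]). It identifies a neighbourhood of $(b,C)$ in $\mathcal M_1$ with a neighbourhood in $\mathcal N_1\times\mathbb C^n$, compatibly with orientations. The coordinate $\tau_i\in\mathbb C$ replaces the $i$th node of the domain by the neck $zw=\tau_i$.

In $j_b$-holomorphic coordinates the map on this neck is holomorphic. Its Laurent expansion makes it the restriction of
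$$\Psi_i(z,w)=a+f_1(z)+f_2(w),\qquad f_1(0)=f_2(0)=0.$$
By Cauchy's formula on the two boundary circles, $\Psi_i$ varies continuously with all parameters. It is a local biholomorphism, because the two branches of $C$ are transverse. So in the coordinates given by $\Psi_i$, the curve has equation $zw-\tau_i$.

Write $\Psi_i^{-1}(p_i)=(z_i,w_i)$. The $i$th component of $\psi$ is the one-jet of this equation at $p_i$, namely
$$(z_iw_i-\tau_i,\ w_i,\ z_i).$$
Scaling the term $z_iw_i$ to zero does not change the zero set. So the local degree of $\psi$ equals that of $(z_i,w_i)_{i}$ on $\mathcal N_1$. On $\mathcal N_1$ we have $\Psi_i(0)=x_i$. The degree is therefore that of $b-x$, which is the sign in (8). ∎

By Lemma 3.3, $\int_{Y_1}e(V)=\#\mathcal N_1^\Delta$. Together with (7) and (8), this proves Theorem A. ∎

## 4. Proof of Theorem B

### 4.1 The Donaldson–Smith invariant

We recall the setting of [DS], [S, §§3–4] and [U2]. An almost complex structure $j$ on $X$ is *compatible* with $f$ if it makes $f$ holomorphic and is integrable near the singular fibres. It determines the relative Hilbert scheme $X_r(f)\to S^2$, whose regular fibres are symmetric products. These spaces vary smoothly with $j$.

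A structure $J$ on $X_r(f)$ is *compatible* if it makes the projection holomorphic, is standard on the fibres, and is standard near the singular fibres.

A section $s$ sweeps out a cycle $C_s\subset X$. Sections with $[C_s]=A$ have index $2d(A)$. Over a region where $j$ is integrable and $J$ is the induced complex structure, holomorphic sections are exactly the effective divisors of fibre degree $r$ with no fibre component.

In a Gromov limit, bubbles lie in fibres. The remaining section has class $A-m\Phi$, where $m$ is at least the number of fibres containing bubbles. By adjunction,
$$d(A-m\Phi)=d(A)-m(r-g+1).\tag{9}$$

Place the points of $\Omega$ in distinct regular fibres. The section in a bubbled limit still meets at least $k-m$ of them. In a generic family with at most $4n+1$ parameters, such sections have dimension at most
$$6n+1-2m(r-g),$$
which is negative when $m\ge1$ and $r>g+3n$. So none of the moduli spaces below has bubbling.

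The line bundles $\mathcal O(s(y))$ on the fibres $f^{-1}(y)$ fit together into a line bundle $\mathcal L$ on the product of any such moduli space with $X$. Near singular fibres it is $\mathcal O(C_s)$.

For generic $J$, the sections through $\Omega$ form a closed oriented $2n$-manifold $M$. Writing $c_1\mathcal L=u_A$, the invariant with insertions is
$$DS_{f,A}(H^ka)=\int_Ma,\qquad a\in\mathbb A_{2n}.$$
It is independent of the choices by cobordism. For $a=H^n$ it equals $DS_f(A)$.

### 4.2 The family invariant

Fix a compatible $j$. We construct compatible structures $j_b$ that are integrable over the union $D_b$ of the $\varepsilon$-discs about the points $f(p_i)$.

Let $q_b:S^2\to S^2$ be the map of Lemma 2.1 for these points. Near each critical value, choose a holomorphic coordinate $z$ and a cutoff function $\lambda$. We take $\lambda=1$ near that value, with support in the region over which $j$ is integrable. Define
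$$h_b=q_b+\lambda(q_b)\,(z-q_b)$$
there, and $h_b=q_b$ elsewhere.

The map $h_b$ is $O(\varepsilon)$-close to the identity, and it equals the identity near the critical values. On each component of $D_b$ it is either constant or a holomorphic map into the integrable region.

Identify $h_b^*X$ with $X$ by parallel transport along short arcs. Pull back the fibre complex structures and a $j$-invariant horizontal distribution. This defines $j_b$, which is integrable over $D_b$. Deforming $h_b$ to the identity gives a homotopy $j_{t,b}$ from $j$ to $j_b$. All these structures are tamed by $\omega+Cf^*\omega_{S^2}$ for large $C$, a deformation of $\omega$. So $j_b$ is a relative structure in the sense of §2.2.

Choose compatible structures $J_{t,b}$ on the corresponding Hilbert schemes. We require $J_{0,b}=J$, and we require $J_{1,b}$ to be the structure induced by $j_b$ over $D_b$. Subject to this, take them generic.

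Let $X_n''\subset X^n$ be the set of configurations lying in distinct regular fibres. For $b\in X_n''$, the structure $J_{1,b}$ lifts to the relative Hilbert scheme of the blow-up of $X$ at $b$. By definition [U2, Definition 3.7], $FDS_f^n(A)$ is the signed count of pairs $(b,\tilde s)$, where $b\in X_n''$ and $\tilde s$ is a holomorphic section in class $A-2\sum e_i$ through $\Omega$.

Our structures are among those allowed in [U2, §3], and are of the kind used in [U2, §5]. We evaluate the invariant with them. The argument below also shows directly that this count is finite and independent of our choices.

### 4.3 Transversality

Let $\mathcal M$ be the space of triples $(t,b,s)$, where $s$ is a $J_{t,b}$-holomorphic section in class $A$ through $\Omega$. It is compact, and it is regular over every stratum $X_\sigma$. By (3), we have the data of §2.5. So (6) gives
$$\int_{Y_1}e(V)=n!\,DS_{f,A}\big(H^kP_n(A)\big).\tag{10}$$

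**Lemma 4.1.** *Let $B$ be a manifold mapping smoothly to $(X\setminus\Omega)^n$. Let $Z_\beta$, for $\beta\in B$, be a smooth family of subschemes of length $l$ supported on the $p_i$. For generic $J_{1,b}$, the pairs $(\beta,s)$ with $Z_\beta\cup\Omega\subset C_s$ are cut out transversally, in dimension $\dim B+2n-2l$.*

*Proof.* Put $C=C_s$. Over $D_b$, the vertical tangent bundle along $s$ is the holomorphic bundle $f_*\mathcal O_C(C)$. The linearized constraints are restriction to $Z_\beta$ and to $\Omega$. Since $f$ is finite on $C$, local solutions of the linearized equation near $f(Z_\beta\cup\Omega)$ realize arbitrary values of these restrictions.

Suppose $(\eta,\zeta)$ annihilates the image of the universal linearization. Here $\eta$ is a distribution dual to the Cauchy–Riemann equation, and $\zeta$ is dual to the constraints.

Varying $J_{1,b}$ away from $D_b$ and the critical values shows that $\eta$ vanishes on an open set. By unique continuation, $\eta$ is supported on the finite set $f(Z_\beta\cup\Omega)$. Testing against the local solutions above, suitably cut off, gives $\zeta=0$. Then $\eta$ solves the adjoint equation everywhere. It is therefore smooth, and hence zero. Now apply the Sard–Smale theorem. ∎

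Apply the lemma to countably many families. It excludes zeros of $\psi$ of each of the following kinds.

- **Some of the $p_i$ coincide.** The relevant strata of $W$ have dimension at most $4n-2$, and $l=3n$.
- **Two points share a fibre, or a point lies in a singular fibre.** The same count applies.
- **Some $p_i$ lies in $\Omega$.** Drop that point from $\Omega$ when applying the lemma. This removes two real conditions, but fixing $p_i$ removes four parameters.
- **The singularity at some $p_i$ is not a node.** Then $C_s$ contains a length five scheme with ideal $(y^2)+\mathfrak m_{p_i}^3$. The choice of direction adds two real parameters, and the extra length adds four conditions.

So $\psi$ has finitely many zeros, all transverse. They are exactly the pairs $(b,s)$ with $b\in X_n''$ such that $C_s$ has a node at each $p_i$.

### 4.4 Comparison with Usher's count

Proper transform identifies these pairs with the pairs $(b,\tilde s)$ of §4.2. Indeed, the divisor of $\tilde s$ has no fibre component and has intersection number $2$ with each exceptional curve. So it is the proper transform of a divisor of multiplicity $2$ at each $p_i$.

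We check that the signs agree. Near $f(p_i)$, blowing down identifies the vertical tangent sheaf along $\tilde s$ with
$$f_*\big(\mathfrak m_{p_i}^2\mathcal O_C(C)\big)\subset f_*\mathcal O_C(C).$$
To see this, note that for $C=\{xy=0\}$ both sheaves consist of sections vanishing to order two on each branch. The quotient is the $i$th summand of $V$.

Let $\tilde D$ and $D$ be the linearized operators at $\tilde s$ and $s$. By the exact sequence just described, $\tilde D$ has the same kernel and cokernel as $D$ augmented by evaluation in $V$. The two operators agree away from the $f(p_i)$ and are complex linear near them. So they can be deformed simultaneously to complex linear operators, and the identification preserves determinant orientations.

In both descriptions, the map from $T_bX^n$ to the cokernel is the obstruction to moving the nodes to first order. Hence the two notions of regularity agree, and so do the signs.

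Thus $FDS^n_f(A)=\int_{Y_1}e(V)$, and (10) proves Theorem B. ∎

## 5. Proof of Theorem C

The next lemma is Taubes's simple type argument; compare the introduction of [U2]. Usher could not apply it because his almost complex structure was only a member of a generic $4n$-parameter family. Theorems A and B remove those parameters.

**Lemma 5.1.** *Suppose $b^+>1$, and every irreducible $J$-curve of negative square is an embedded $(-1)$-sphere. If $A$ and $K-A$ are represented by possibly empty $J$-cycles, then $d(A)\le0$.*

*Proof.* Since $b^+>1$, distinct holomorphic $(-1)$-spheres are disjoint [M]. Let $E$ range over those occurring in the two cycles. Let $C$ and $D$ be the cycles that remain after deleting them.

The projections of $A$ and $K-A$ orthogonal to all the $E$ are $C+\sum(C\cdot E)E$ and $D+\sum(D\cdot E)E$. Put $a_E=A\cdot E$, so that $(K-A)\cdot E=-1-a_E$. Then
$$-2d(A)=A\cdot(K-A)=C\cdot D+\sum_E(C\cdot E)(D\cdot E)+\sum_Ea_E(a_E+1)\ge0.\qquad∎$$

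The hypothesis on negative curves holds for generic $J$, by the index and adjunction formulas. It also holds for generic $j$ compatible with $f$, even with the fibre complex structures fixed. The fibres are irreducible of square zero, and all other simple curves can be made regular by varying the horizontal part of $j$ [U1, proof of Lemma 2.1].

### Part 1

Suppose $FDS_f^n(A)\ne0$. By Theorem B, $M$ is nonempty for generic $J$. By Gromov compactness, every compatible $J$ then has a holomorphic section in some class $A-m\Phi$.

Each compatible $j$ on $X$ induces a tautological Hölder structure on $X_r(f)$, whose holomorphic sections are $j$-cycles. Approximating it by generic smooth structures gives a $j$-cycle in class $A$ [S, §5].

We use the following construction of Smith ([S, §6], restated in [U2, Lemmas 4.1–4.3]). Assume $b^+>b_1+1$ and $3r>4g-11$, and choose generic fibre complex structures.

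- If $r>2g-2$, some compatible structure on $X_r(f)$ has no holomorphic sections.
- If $r\le2g-2$, let $J'$ be any compatible structure on $X_{2g-2-r}(f)$. Then there is a compatible $J$ on $X_r(f)$ such that each $J$-holomorphic section is fibrewise Serre dual to a $J'$-holomorphic section.

The first case is already a contradiction. In the second, take $J'$ generic. We obtain a $J'$-holomorphic section in a class $K-A+m'\Phi$ for some integer $m'$. Its index is nonnegative. By (9) and the identity $d(K-B)=d(B)$, this means $d(A)-m'(r-g+1)\ge0$. Since $r>g+d(A)$, we get $m'\le0$.

Let $J'$ converge to the tautological structure of a generic $j$. Taking a limit and adding fibres gives a $j$-cycle in class $K-A$. Lemma 5.1 now gives $d(A)\le0$, which contradicts $d(A)\ge n\ge1$. ∎

### Part 2

When $b^+>1$, the full invariant $Gr_A$ equals the Seiberg–Witten invariant [T]. If it is nonzero, charge conjugation and Taubes's existence theorem give cycles in both $A$ and $K-A$ for generic $J$. So Lemma 5.1 gives $Gr_A=0$ whenever $d(A)>0$. By Theorem A, $N_n(A)=0$ whenever (R) holds and $d(A)>0$. This includes the case $n=0$.

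Now let $k\ge1$, allowing $n=0$. We show by induction on $\omega\cdot A$ that the signed count of irreducible curves is zero. Only finitely many classes of bounded area contain $J$-cycles, so this induction is legitimate.

Fix $z\in\Omega$. Write each reducible curve counted by $N_n(A)$ as $C_1+C'$, where $C_1$ is the component through $z$. Fix $C'$, and put
$$A_1=A-[C'],\qquad\Omega_1=\Omega\setminus C'.$$
The pair $(A_1,\Omega_1)$ satisfies (R), because adding $C'$ to a non-reduced cycle would violate (R) for $(A,\Omega)$.

By genericity, $C_1$ ranges over all irreducible curves in class $A_1$ through $\Omega_1$ of index $2|\Omega_1|$. Signs are multiplicative, so these terms sum to zero by induction. The irreducible count therefore equals $N_n(A)=0$.

Finally, every connected stable map of the stated genus through $\Omega$ has reduced image cycle, by (R). The Euler characteristic count in (b), together with (c), shows that it is the normalization of one of these irreducible curves and is regular. So the irreducible count is the Gromov–Witten invariant. ∎

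## 6. Proof of Theorem D

### Part 1

Here $N=\ell^2$, $g=\binom{\ell-1}{2}$, $r=\ell+\ell^2>g+3$, and $d(A)=2$.

The effective divisors in class $A$ are the sums of $\sum E_i$ with the total transform of a line. None contains a fibre. Since $h^0(A)=3=\chi(A)$ and $h^2(A)=h^2(\mathcal O_X)=0$, we have $H^1(\mathcal O_C(C))=0$ for each such divisor $C$. So the integrable structure on $X_r(f)$ is regular in this class, and there is no bubbling. The moduli space is the plane of lines, and $DS_f(A)=1$.

By Theorem B and the formula for $R_1$,
$$FDS_f^1(A)=3A^2+2A\cdot K+c_2=3(1-N)+2(-3-N)+(3+N)=-4N.\qquad∎$$

Theorem 1.4 of [U2] predicts $0$ here, since there are no nodal lines. The discrepancy comes from the $N$ lines joining the point of $\Omega$ to a base point. The corresponding divisor contains $2E_i$, so it is singular at every point of $E_i$. The semisimplicity condition [U2, Definition 3.1] does not exclude these double covers, because $d(2\epsilon_i)<0$. The proof of [U2, Theorem 3.8] omits them.

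### Part 2

Usher's comparison theorem [U1, Theorem 1.1] gives $DS_f(A)=Gr(A)$, since $\omega\cdot A<\omega\cdot\Phi$. We invoke it only under the usual condition $A\cdot E\ge-1$, which excludes multiply covered $(-1)$-spheres from the count defining $Gr$. The blow-up formula gives $Gr(A)=Gr(\alpha)$, and $d(A)=d(\alpha)$.

By Theorem B and (2), for $n\le d(\alpha)$,
$$FDS_f^n(A)=n!\,T_n(A^2,A\cdot K,K^2,c_2)\,Gr(\alpha).$$
The four Chern numbers of $(X,A)$ are those of $(X_0,\alpha)$ plus $N(-1,-1,-1,1)$. By (1), the logarithm of $\sum T_nx^n$ is linear in these numbers. So the series for $(X,A)$ is $\Lambda(x)^N$ times the series for $(X_0,\alpha)$. ∎
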